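# Parallel Poly-Pushdown Groups and the Word Problem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An automatic group has a normal form in which multiplication by a generator can be checked by a finite state automaton. Many 3-manifold groups are automatic, but those of closed Nil and Sol manifolds are not [ECHLPT], and this has prompted several extensions of the theory. Bridson and Gilman [BGi] kept a fellow traveler property and allowed more complicated languages of normal forms. Baumslag, Shapiro and Short [BSS] let finitely many deterministic pushdown automata, working independently, check both the normal form and the multiplication. They called the resulting groups *parallel poly-pushdown*. We write $\mathcal P$ for this class, and recall the definitions in §2 and §4.

The main results of [BSS] are that $\mathcal P$ is closed under wreath product, that it contains the fundamental groups of geometrizable 3-manifolds, and that it contains nilpotent groups of every class. Each is proved by designing a normal form for the groups in question, together with automata adapted to their multiplication. It is also shown there that groups in $\mathcal P$ have solvable word problem.

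We shall replace all of these constructions by a single short one, which proves the converse of this last fact.

**Theorem 4.1.** *A finitely generated group lies in $\mathcal P$ if and only if its word problem is solvable.*

The idea is to number the elements of the group, and to write into the normal form of $g$ the numbers of $g$ and of its neighbors in the Cayley graph. Checking multiplication then amounts to comparing two numbers. To certify that the numbers are correct, we append the list of moves made by a Turing machine which verifies them. The tape of this machine is a pair of stacks, so two pushdown automata can check the list, each looking after one stack.

After this no more automata are needed. A few lines on the word problem give the wreath product theorem [BSS, Theorem 5.4].

**Theorem 5.1.** *If $U$ and $T$ lie in $\mathcal P$, so does $U\wr T$.*

In the same way we recover in §5 the theorems of [BSS] on direct, free and semi-direct products, central extensions and 3-manifolds. Two questions left open there are also answered. The generating set may be prescribed (Proposition 4.2), and we have

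**Theorem 6.1.** *All finitely generated nilpotent groups lie in $\mathcal P$.*

The ingredients from the theory of computation are old. The use of two pushdown automata to check a Turing machine computation goes back to Hartmanis [H] and to Ginsburg, Greibach and Harrison [GGH]. Our Lemma 3.1 is a version of their result, and we prove it in full. Padding the name of an element with a computation, so that relations become cheap to check, is familiar from the work of Grigorieff [G] and of Cenzer and Remmel [CR] on polynomial time structures. The "only if" half of Theorem 4.1, with its proof, is from [BSS].

The closest result we know of in group theory is due to Elder and Taback [ET]: a finitely generated group is deterministic context-sensitive-graph automatic with a quasigeodesic normal form exactly when its word problem is deterministic context-sensitive. Explicit normal forms for various wreath products and nilpotent groups, in other models of computation, are given in [BK], [BEK] and [GHR]. We know of no earlier appearance of the "if" half of Theorem 4.1, and of no proofs of the main results of [BSS] besides the original ones.

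## 2. Preliminaries

Our definitions are those of [BSS]; see [HU] for background. If $A$ is a finite alphabet, $A^*$ is the set of words over $A$ and $\epsilon$ is the empty word. We write $|w|_a$ for the number of occurrences of the letter $a$ in the word $w$.

A *deterministic pushdown automaton* has finitely many states and a stack, which initially holds a single symbol $\bot$. We write stacks with the top on the right. In one move the automaton reads at most one input letter, replaces the top stack symbol by a word, and changes state. The state and top symbol determine whether a letter is read, and together with that letter they determine the move. A word is *accepted* if the automaton can read all of it and arrive at a final state. A language is $\mathcal P$ if it is the intersection of the languages of finitely many such automata.

An *asynchronous two tape pushdown automaton* is defined in the same way, except that it has two input tapes, each closed by an end marker, and its state determines which tape is to be read. It accepts a set of pairs of words. An intersection of finitely many such sets is said to be AT$\mathcal P$.

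The automata that we build will all be *real time*, by which we mean that they read a letter at every move and never remove $\bot$. To *fail* is to enter a non-final state which is never left. Any move that we do not describe is a failure.

**Lemma 2.1.** *The following subsets of $A^*\times A^*$ are AT$\mathcal P$.*

1. *The set $L\times L$, where $L$ is the intersection of the languages of two real time deterministic pushdown automata.*
2. *The set $E(y,z)=\{(w,w') : |w|_y=|w'|_z\}$, where $y,z\in A$.*

*Proof.* Each machine reads the whole of the first tape and then the whole of the second. It accepts if it has read both end markers without failing.

1. Use four machines, one for each choice of a tape and of one of the two given automata. The machine runs that automaton on that tape, and fails at the end marker unless the automaton is in a final state. It passes over the other tape without acting.

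2. Push a token for each $y$ on the first tape and pop one for each $z$ on the second. Fail if there is no token to pop, or if a token remains at the second end marker. ∎

## 3. $\mathcal P$ languages and Turing machines

Any recursively enumerable language becomes $\mathcal P$ when each of its words is given a suitable suffix.

**Lemma 3.1.** *Let $K\subset B^*$ be recursively enumerable. There are a finite alphabet $D$, disjoint from $B$, and a function $t:K\to D^*$ such that*
$$L=\{u\,t(u) : u\in K\}$$
*is the intersection of the languages of two real time deterministic pushdown automata.*

*Proof.* Choose a deterministic Turing machine $M$ with one two-way infinite tape which accepts $K$. We arrange that $M$ starts in state $q_0$ scanning the last letter of its input $u$ (a blank if $u=\epsilon$), that it reaches the state $q_f$ if and only if $u\in K$, and that it has no move from $q_f$.

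Cut the tape just to the right of the scanned square. Regard the left and right parts as stacks 1 and 2, with their tops at the cut and with $\bot$ standing for the infinite blank remainder. The stacks are initially $\bot u$ and $\bot$. Suppose that the top symbols are $c_1,c_2$ and that $M$ prints $c$. If $M$ moves right, then $c_1$ is replaced by $cc_2$ and $c_2$ by $\epsilon$. If $M$ moves left, then $c_1$ is replaced by $\epsilon$ and $c_2$ by $c_2c$. (An exposed $\bot$ is treated as though it had a blank on top of it, so $\bot$ is never removed.)

Thus $M$ is described by a finite set $D$ of *instructions*
$$d=(q,c_1,c_2;\ q',\gamma_1,\gamma_2),$$
at most one for each triple $(q,c_1,c_2)$. The instruction $d$ *applies* when the state is $q$ and the top of stack $i$ is $c_i$ for $i=1,2$. It replaces each $c_i$ by the word $\gamma_i$ and changes the state to $q'$. We regard the instructions as new letters. For $u\in K$, let $t(u)\in D^*$ be the sequence of instructions that $M$ executes on input $u$.

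We define automata $P_1$ and $P_2$. Each fails if a letter of $B$ follows a letter of $D$, and each remembers a state of $M$, initially $q_0$. On reading a letter of $B$, $P_1$ pushes it and $P_2$ does nothing. On reading the letter $d$ displayed above, $P_i$ fails unless the remembered state is $q$ and its own top symbol is $c_i$. If it does not fail, it replaces $c_i$ by $\gamma_i$ and remembers $q'$. It is in a final state when it has not failed and remembers $q_f$.

Let $u\in B^*$ and $d_1,\dots,d_m\in D$. We claim that neither automaton fails on $ud_1\cdots d_m$ if and only if $d_1,\dots,d_m$ are the first $m$ instructions executed by $M$ on input $u$, and that in this case $P_i$ holds the state and the $i$th stack of $M$ after these $m$ steps. This is true for $m=0$. For the inductive step, observe that the tests made by $P_1$ and $P_2$ on the next letter together say exactly that this instruction applies. When it does, each automaton carries it out on its own stack. This proves the claim.

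Hence both automata accept $ud_1\cdots d_m$ if and only if $M$, on input $u$, executes $d_1,\dots,d_m$ and arrives at $q_f$. This says that $u\in K$ and $d_1\cdots d_m=t(u)$. ∎

## 4. $\mathcal P$ groups

A *finite monoid generating set* for a group $G$ is a finite alphabet $A$ with a map $A\to G$ whose extension $A^*\to G$, $w\mapsto\overline w$, is onto. As in [BSS], different letters may have the same value, and that value may be $1$. A *$\mathcal P$ structure* for $G$ is a language $L\subset A^*$ such that

1. $w\mapsto \overline w$ is a bijection from $L$ to $G$;
2. $L$ is $\mathcal P$;
3. for each $a\in A$, the set $R_a=\{(w,w')\in L\times L : \overline{w'}=\overline{wa}\}$ is AT$\mathcal P$.

The group $G$ lies in $\mathcal P$ if it has such a structure.

**Theorem 4.1.** *A finitely generated group lies in $\mathcal P$ if and only if its word problem is solvable.*

*Proof.* Suppose that $G$ has solvable word problem, and let $X=\{x_1,\dots,x_k\}$ be a finite monoid generating set. List the words of $X^*$ as $v_0,v_1,v_2,\dots$, by length and then lexicographically. For $g\in G$, let $n(g)$ be the least $j$ with $\overline{v_j}=g$. The function $n$ is injective, and the solution of the word problem allows us to compute $n(g)$ from any word representing $g$.

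Take new letters $z_0,\dots,z_k$, let $B=X\cup\{z_0,\dots,z_k\}$, and put
$$u_g=v_{n(g)}\; z_0^{\,n(g)}\; z_1^{\,n(g\overline{x_1})}\cdots z_k^{\,n(g\overline{x_k})}.$$
The language $K=\{u_g : g\in G\}$ is recursively enumerable, since we can compute $u_g$ for $g=\overline{v_0},\overline{v_1},\dots$ in turn. Let $D$, $t$ and $L$ be given by Lemma 3.1. Let $A=B\cup D$, and give every letter outside $X$ the value $1$. We claim that $L$ is a $\mathcal P$ structure.

The words of $L$ are the words $w_g=u_g\,t(u_g)$, and $\overline{w_g}=\overline{v_{n(g)}}=g$. This gives condition 1, and Lemma 3.1 gives condition 2. For condition 3, let $a\in A$. If $a\in X$, define $i$ by $a=x_i$, and otherwise put $i=0$. In both cases $|w_g|_{z_i}=n(g\overline a)$. Since $n$ is injective,
$$h=g\overline a\iff n(g\overline a)=n(h)\iff |w_g|_{z_i}=|w_h|_{z_0}.$$
Thus $R_a=(L\times L)\cap E(z_i,z_0)$, which is AT$\mathcal P$ by Lemma 2.1.

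For the converse we follow [BSS]. Let $L\subset A^*$ be any $\mathcal P$ structure for $G$. Each $R_a$ is recursively enumerable, since we can run its finitely many automata on more and more pairs for more and more steps. Fix the word $w_0\in L$ which represents $1$. Given $a_1\cdots a_m\in A^*$, for $j=1,\dots,m$ enumerate $R_{a_j}$ until a pair with first entry $w_{j-1}$ appears, and call its second entry $w_j$. By condition 1 each search ends, and $w_j$ is the normal form of $\overline{a_1\cdots a_j}$. So the given word represents $1$ if and only if $w_m=w_0$. ∎

The letters with value $1$ are only a convenience. The next result, which is not needed in the sequel, removes them and answers the question in Remark 2 of [BSS, §4].

**Proposition 4.2.** *A group $G$ in $\mathcal P$ has a $\mathcal P$ structure over every finite monoid generating set $X$.*

*Proof.* If $G$ is finite, any choice of representatives will do. Otherwise $X$ has at least two letters. Extend two distinct letters to words $p,q\in X^*$ representing $1$. After passing to powers, $p$ and $q$ have equal length. The products of $m$ factors from $\{p,q\}$ are then $2^m$ distinct words of equal length, all representing $1$.

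By Theorem 4.1, $G$ has solvable word problem, so we may construct $L\subset A^*$ from $X$ as above. Taking $m$ large, assign distinct products $e_a$ to the letters $a\in A$. Put $\phi(a)=e_aa$ for $a\in X$, and $\phi(a)=e_a$ otherwise. None of these words is a prefix of another, so the homomorphism $\phi:A^*\to X^*$ is injective. It also preserves values in $G$.

Modify each automaton of the construction as follows. Where it would read one letter, it now collects letters from the same tape in its finite memory until they spell some $\phi(a)$. It then discards them and makes the old move on $a$. It fails if the letters collected are not a prefix of any $\phi(a)$. It treats end markers and acceptance as before, but allows them only when it holds no collected letters. The new automaton accepts exactly the images under $\phi$ of the words, or pairs, accepted by the old one. Hence $\phi(L)$ is a $\mathcal P$ structure over $X$. ∎

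*Remark.* Our normal forms are very long, and do not give a fast solution of the word problem. The definition of $\mathcal P$ puts no bound on their length, and the theorems of [BSS] assert none. For actual computation the explicit normal forms of [BSS] remain preferable.

## 5. Closure properties of $\mathcal P$ groups

By Theorem 4.1, we may now read "lies in $\mathcal P$" as "is finitely generated and has solvable word problem". Finite generation is evident in each case below. The solutions of the word problems are standard, and we include them for completeness.

**Theorem 5.1.** *If $U$ and $T$ lie in $\mathcal P$, so does $U\wr T$.*

*Proof.* The group $U\wr T=\bigl(\bigoplus_T U\bigr)\rtimes T$ is generated by $T$ and the copy of $U$ in coordinate $1$. A word in the generators has the form $t_0u_1t_1\cdots u_mt_m$, where the $u_j$ and $t_j$ are possibly empty words in the generators of $U$ and $T$ respectively. Put $s_j=t_0\cdots t_{j-1}$. In the group, the word equals
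$$(s_1u_1s_1^{-1})\cdots(s_mu_ms_m^{-1})\,s_{m+1},$$
and $s_ju_js_j^{-1}$ is the element $u_j$ placed in coordinate $s_j$. So the word is trivial if and only if $s_{m+1}=1$ in $T$ and, for each $j\le m$, the product of those $u_i$ with $s_i=s_j$ in $T$, taken in order, is trivial in $U$. These are finitely many instances of the word problems of $T$ and $U$. ∎

In particular $\mathcal P$ contains $\mathbb Z\wr\mathbb Z$, which has no finite presentation [Ba].

**Theorem 5.2.** *If $N$ and $H$ lie in $\mathcal P$, so do $N*H$ and every semi-direct product $N\rtimes H$. In particular, so do $N\times H$ and every group $\mathbb Z^n\rtimes H$.*

*Proof.* In the free product, divide a word into syllables from the two factors. Repeatedly delete a syllable which is trivial in its factor, and merge its neighbors. By the normal form theorem, the word is trivial if and only if nothing is left.

In the semi-direct product, take finite monoid generating sets for $N$ and $H$. For generators $y$ of $N$ and $h$ of $H$, fix a word $y_h$ in the generators of $N$ which represents $hyh^{-1}$. The rules $hy\to y_hh$ move all letters of $H$ to the right-hand end of a word. The result is trivial if and only if its two parts are trivial in $N$ and in $H$. ∎

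This includes the groups $\mathbb Z^d\rtimes\mathbb Z$ given by a single unipotent Jordan block, whose Dehn functions are polynomial of degree $d+1$ [BGe].

**Theorem 5.3.** *Let $1\to N\to G\to H\to 1$ be exact. If $N$ and $H$ lie in $\mathcal P$ and $H$ is finitely presented, then $G$ lies in $\mathcal P$.*

*Proof.* Let $Y$ be a finite generating set for $N$, let $\langle S\mid R\rangle$ be a finite presentation of $H$, and lift $S$ to $G$. For $s\in S$, $y\in Y$ and $r\in R$, each of $sys^{-1}$, $s^{-1}ys$ and $r$ is equal in $G$ to a word in $Y^{\pm1}$. Choose one such equation for each, and let $\Gamma$ be the group with generators $Y\cup S$ and these finitely many relations. Then $\Gamma$ maps onto $G$, and $\langle Y\rangle$ is normal in $\Gamma$ with quotient $H$.

Given a word $w$, first decide whether it is trivial in $H$. If it is not, it is not trivial in $G$. If it is, then $w$ is equal in $\Gamma$, and hence in $G$, to a word in $Y^{\pm1}$. Find such a word by enumerating the consequences of the relations of $\Gamma$, and test it in $N$. ∎

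**Corollary 5.4.** *A group $G$ lies in $\mathcal P$ in each of the following cases.*

1. *$G$ has a finitely generated central subgroup with automatic quotient.*
2. *$G$ has a subgroup of finite index which lies in $\mathcal P$.*

*Proof.* Finitely generated abelian groups have solvable word problem, and automatic groups are finitely presented with solvable word problem [ECHLPT, §2.3]. So Theorem 5.3 gives the first case. In the second, the given subgroup contains a normal subgroup $N$ of finite index in $G$. Then $N$ is finitely generated and inherits a solution of the word problem, and Theorem 5.3 applies with $H$ finite. ∎

**Corollary 5.5.** *The fundamental group of a compact geometrizable 3-manifold lies in $\mathcal P$.*

*Proof.* We use the same topological facts as [BSS]. The group is a free product of an automatic group and finitely many groups of closed Nil or Sol manifolds [ECHLPT, Chapter 12]. Each of the latter has a subgroup $\mathbb Z^2\rtimes\mathbb Z$ of finite index [Sc]. Now apply Theorem 5.2 and Corollary 5.4. ∎

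## 6. Nilpotent groups

The nilpotent groups treated in [BSS] include the finitely generated ones of class two and the groups $U(n)$ of integral upper unitriangular matrices. For $U(n)$, Theorem 4.1 applies at once: the group is generated by finitely many elementary matrices, and its word problem is solved by multiplying matrices. The general case, left open in [BSS, §1], is hardly longer.

**Theorem 6.1.** *All finitely generated nilpotent groups lie in $\mathcal P$.*

*Proof.* The lower central factors of such a group $G$ are finitely generated abelian groups. Hence there is a series
$$1=G_0\lhd G_1\lhd\cdots\lhd G_m=G$$
with cyclic factors. Cyclic groups are finitely presented and have solvable word problem, so Theorem 5.3 shows inductively that each $G_i$ lies in $\mathcal P$. ∎
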